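\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the characterisation of\\ $t$-perfect triangulations of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs and Gellert proved that a triangulation of the projective plane is (strongly) $t$-perfect if and only if it is perfect and $K_4$-free, and if and only if it has no induced loose odd wheel and no induced $\overline{C_7}$. We give a short direct proof: cut the surface along an odd hole, and reroute the hole at one or two vertices. The proof uses neither the Strong Perfect Graph Theorem nor a generating theorem for Eulerian triangulations. It does not assume the planar case, due to Benchetrit and Bruhn, but proves it at the same time. It also shows that a smaller family of forbidden subgraphs suffices.
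\end{abstract}

\section{Introduction}

Graphs are finite and simple. A \emph{triangulation} of a surface is a graph embedded in it so that every face is an open disc bounded by a triangle. For a graph $G$, consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
x_v&\ge 0 &&\text{for every vertex } v,\\
x_u+x_v&\le 1 &&\text{for every edge } uv,\\
\textstyle\sum_{v\in V(C)}x_v&\le (|V(C)|-1)/2 &&\text{for every induced odd cycle } C.
\end{aligned}
\end{equation}
The graph is \emph{$t$-perfect} if \eqref{eq:system} describes the convex hull of the incidence vectors of its stable sets. It is \emph{strongly $t$-perfect} if \eqref{eq:system} is totally dual integral.

Triangles count as induced odd cycles. An \emph{odd hole} is an induced odd cycle of length at least~$5$. A \emph{loose odd wheel} consists of a chordless odd cycle, the \emph{rim}, and one further vertex, the \emph{hub}, such that some three neighbours of the hub divide the rim into three paths of odd length. It is an \emph{odd wheel} if the hub is adjacent to the whole rim.

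\begin{theorem}\label{thm:main}
For every triangulation $G$ of the projective plane or of the sphere, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $G$ is $t$-perfect;
\item $G$ is strongly $t$-perfect;
\item $G$ is perfect and contains no $K_4$;
\item $G$ contains no loose odd wheel and no $\overline{C_7}$ as an induced subgraph;
\item no vertex of $G$ is adjacent to three consecutive vertices of an induced odd cycle.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Benchetrit and Bruhn~\cite{BB} proved that for triangulations of the sphere, (a) and (c) are each equivalent to the absence of an induced loose odd wheel. They use the planar case of the Strong Perfect Graph Theorem.

Fuchs and Gellert~\cite{FG} proved the equivalence of (a)--(d) for the projective plane, and we know of no other proof. The difficulty lies in (d)$\Rightarrow$(c). For this they use the Strong Perfect Graph Theorem~\cite{SPGT}, the theorem of Benchetrit and Bruhn, and the generating theorem of Suzuki and Watanabe~\cite{SW} for Eulerian triangulations of the projective plane. Their induction starts by inspecting seventeen irreducible triangulations and three infinite families. The induction step is a long case analysis of the effect of a contraction on odd holes, loose odd wheels and $\overline{C_7}$.

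\paragraph{What is new.}
We prove (e)$\Rightarrow$(c) directly, in Sections~\ref{sec:stable} and~\ref{sec:hole} and the first paragraph of Section~\ref{sec:end}. We use none of the three theorems just mentioned. There is no induction on the triangulation, no list of base cases and no reduction along separating triangles. Condition (e) is not in \cite{BB,FG}. It shows that $\overline{C_7}$ can be dropped from (d), and that it suffices to forbid the loose odd wheels whose hub has three consecutive neighbours.

Two ideas are borrowed. Replacing part of an odd hole by a path through a neighbourhood, and doing so twice to correct the parity, comes from~\cite{BB}; see also~\cite{SBK}. The fact that an Eulerian triangulation of the projective plane has a vertex set meeting every face exactly once goes back to Fisk~\cite{Fisk}; see also Mohar~\cite{Mohar}. We include its short proof.

\paragraph{What is assumed.}
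The proof of (e)$\Rightarrow$(c) uses Heawood's classical theorem that a triangulation of the sphere with all degrees even is $3$-colourable~\cite{Heawood,TW}, and three basic facts of topology.
\begin{itemize}
\item The sphere is a double cover of the projective plane.
\item Every cycle in the sphere bounds a disc. A cycle in the projective plane either bounds a disc, or cutting along it gives a closed disc whose boundary runs twice around the cycle.
\item (\emph{Crossing property.}) If two paths of a graph embedded in a closed disc have four distinct ends that alternate on the boundary, then the paths have a common vertex.
\end{itemize}
The other implications are routine. They rest on the same standard polyhedral facts as in~\cite{FG}, which we state in Section~\ref{sec:end}.

\medskip
In Sections~\ref{sec:stable} and~\ref{sec:hole}, $G$ is a triangulation of the projective plane or the sphere satisfying~(e).

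\section{A stable set meeting all triangles}\label{sec:stable}

\begin{lemma}\label{lem:stable}
$G$ has a stable set $S$ that meets every triangle, facial or not.
\end{lemma}

\begin{proof}
We may assume $G\ne K_3$. Then the neighbours of each vertex $v$, in their order around $v$, form a cycle $L_v$. By (e), the graph $G[N(v)]$ has no induced odd cycle, so it is bipartite. In particular, all degrees are even.

We first find a set $S$ containing exactly one vertex of every face. On the sphere, take a colour class of a $3$-colouring, which exists by Heawood's theorem. In the projective plane, lift $G$ to the sphere and $3$-colour the lift. The colours on one face determine those on the adjacent faces, so the partition into three colour classes is unique. The antipodal map therefore permutes the three classes and, being an involution, fixes one of them. Let $S$ be the image of that class in $G$.

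Every edge lies on a face, so $S$ is stable. Let $vxy$ be any triangle, with $v\notin S$. The vertices of $L_v$ lie alternately inside and outside $S$. As $L_v$ spans the bipartite graph $G[N(v)]$, the set $S\cap N(v)$ is one side of its bipartition. Hence $x$ or $y$ lies in $S$.
\end{proof}

\section{Excluding odd holes}\label{sec:hole}

\begin{lemma}\label{lem:hole}
$G$ has no odd hole.
\end{lemma}

The proof occupies this section. Suppose that $C=v_0v_1\dots v_{n-1}v_0$ is an odd hole. If $C$ bounds a closed disc, call that disc $\Delta$ and put $m=n$. Otherwise, cut the projective plane along $C$ to obtain a closed disc $\Delta$, and put $m=2n$. In both cases $\Delta$ is triangulated, and its boundary is a cycle $b_0b_1\dots b_{m-1}b_0$ in which $b_i$ is a copy of $v_i$. Subscripts of $v$ are read modulo $n$, and subscripts of $b$ modulo $m$.

The remaining vertices of $\Delta$ are called \emph{inner}; they are vertices of $G-V(C)$. Every edge of $G$ with an inner end appears in $\Delta$. Thus an inner vertex is adjacent to $v_i$ in $G$ exactly when it is adjacent to a copy of $v_i$ in $\Delta$.

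A \emph{span} is an integer interval $[i,j]$ with
\[
2\le j-i\le n-2
\]
such that $b_i$ and $b_j$ have a common inner neighbour. Any such neighbour is a \emph{pivot} of the span. An integer is \emph{free} if it is not an end of any span.

The plan is as follows. The hole can be rerouted at every free position. By (e), two reroutings at non-adjacent vertices of $C$ must interfere with each other. We shall find two that the crossing property keeps apart.

\begin{claim}\label{cl:free}
Let $i$ be free and let $x$ be an inner neighbour of $b_i$. Then all neighbours of $x$ on $C$ lie in $\{v_{i-1},v_i,v_{i+1}\}$, and $x$ is not a pivot.
\end{claim}

\begin{proof}
Each copy of any other vertex of $C$ can be written as $b_k$ with $2\le|k-i|\le n-2$. An edge $xb_k$ would therefore make $i$ an end of a span. A pivot has two distinct non-adjacent neighbours on $C$. So if $x$ were a pivot, it would be adjacent to all of $v_{i-1},v_i,v_{i+1}$, contrary to~(e).
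\end{proof}

For free $i$, let $P_i$ be a shortest path of $G$ from $v_{i-1}$ to $v_{i+1}$ among those whose internal vertices are inner neighbours of $b_i$. Such a path exists: the neighbours of $b_i$ in $\Delta$, in their order around $b_i$, form a path from $b_{i-1}$ to $b_{i+1}$, and its internal vertices are inner because $C$ has no chord. The path $P_i$ is induced and has at least three vertices, all adjacent to $v_i$. To \emph{reroute at $i$} is to replace the subpath $v_{i-1}v_iv_{i+1}$ of $C$ by $P_i$.

\begin{claim}\label{cl:reroute}
If $i$ is free, then $P_i$ has odd length. If $i$ and $j$ are free and $v_i,v_j$ are distinct and non-adjacent, then $\Delta$ contains a path $b_iyzb_j$ with $y$ and $z$ inner.
\end{claim}

\begin{proof}
By Claim~\ref{cl:free}, rerouting at $i$ gives an induced cycle. As $v_i$ has three consecutive neighbours on it, this cycle is even by (e). So $P_i$ is odd.

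By Claim~\ref{cl:free}, the paths $P_i$ and $P_j$ have no common internal vertex. Rerouting at both $i$ and $j$ therefore gives a cycle, and it is odd because each rerouting changes the parity. Again $v_i$ has three consecutive neighbours on this cycle, so by (e) it has a chord. Since each single rerouting gives an induced cycle, the chord joins an internal vertex $y$ of $P_i$ to an internal vertex $z$ of $P_j$.
\end{proof}

\begin{claim}\label{cl:exists}
There is a span.
\end{claim}

\begin{proof}
Suppose not, so that every integer is free. Take $S$ from Lemma~\ref{lem:stable}. If $v_i\notin S$, then every edge of $P_i$ has exactly one end in $S$, because it forms a triangle with $v_i$. As $P_i$ is odd, exactly one of $v_{i-1},v_{i+1}$ is then in $S$. If $v_i\in S$, then neither is. Thus any three consecutive vertices of $C$ include exactly one vertex of $S$. Hence $3$ divides $n$, and so $n\ge9$.

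Claim~\ref{cl:reroute} now gives paths of length three from $b_0$ to $b_4$ and from $b_2$ to $b_6$. By the crossing property they share an inner vertex. This vertex is adjacent to one of $b_0,b_4$ and to one of $b_2,b_6$. So there is a span of length $2$ or $6$, a contradiction.
\end{proof}

\begin{claim}\label{cl:inside}
Every span has a free integer strictly between its ends.
\end{claim}

\begin{proof}
It suffices to consider an inclusion-minimal span $[i,j]$. Let $x$ be a pivot of it. Suppose that $i+1$ is an end of a span, with other end $k$ and pivot $y$. Then $b_k$ is none of $b_i,b_{i+1},b_{i+2}$, and by minimality it is none of $b_{i+3},\dots,b_j$. So the ends of the paths $b_ixb_j$ and $b_{i+1}yb_k$ alternate, and $x=y$. Thus $x$ is adjacent to $b_i$, $b_{i+1}$ and $b_j$. If $j=i+2$, this contradicts (e). Otherwise $[i+1,j]$ is a span, contrary to minimality. Hence $i+1$ is free.
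\end{proof}

\begin{claim}\label{cl:far}
If $[i,j]$ is a span and $r,s$ are free with $i<r<j<s<i+m$, then $s-r\in\{n-1,n,n+1\}$.
\end{claim}

\begin{proof}
We have $2\le s-r\le 2n-2$. So if the claim fails, then $v_r$ and $v_s$ are distinct and non-adjacent, and Claim~\ref{cl:reroute} gives a path $b_ryzb_s$. By the crossing property, $y$ or $z$ is a pivot of $[i,j]$. This contradicts Claim~\ref{cl:free}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hole}]
By Claim~\ref{cl:exists} we can choose a longest span. Shift the subscripts so that it is $[0,\ell]$, and let $x$ be a pivot of it. By Claim~\ref{cl:inside} there is a free $r$ with $0<r<\ell$. By Claim~\ref{cl:far},
\begin{equation}\label{eq:window}
\text{every free $s$ with $\ell<s<m$ lies in }\{r+n-1,\;r+n,\;r+n+1\}\subseteq[n,\,2n-2].
\end{equation}
If $m=n$, then $[\ell,n]$ is also a span with pivot $x$, and Claim~\ref{cl:inside} contradicts \eqref{eq:window}. So $m=2n$. By \eqref{eq:window}, neither $\ell+1$ nor $2n-1$ is free.

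Suppose that there is a span $[k,\ell+1]$. It is no longer than $[0,\ell]$, so $0<k<\ell$, and by the crossing property its pivot is $x$. Then $x$ is adjacent to $b_0$, $b_\ell$ and $b_{\ell+1}$. If $\ell=n-2$, this contradicts (e). Otherwise $[0,\ell+1]$ is a span, contrary to the choice of $\ell$. So no span has right end $\ell+1$. Symmetrically, no span has left end $-1$, or equivalently $2n-1$.

Hence there are spans $[\ell+1,p]$ and $[q,2n-1]$. Choose $p$ as small as possible. Since spans have length at most $n-2$, we have
\[
q\ge n+1\ge \ell+3\qquad\text{and}\qquad p\le 2n-3 .
\]
If $q<p$, then the two spans have the same pivot by the crossing property. This makes $[\ell+1,q]$ a span, contrary to the choice of $p$. So $p\le q$, and Claim~\ref{cl:inside} gives free integers $s,t$ with
\[
\ell+1<s<p\le q<t<2n-1 .
\]
By \eqref{eq:window} we have $t-s\le2$. But Claim~\ref{cl:far}, applied to $[\ell+1,p]$, gives $t-s\ge n-1\ge4$, a contradiction.
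\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\paragraph{(e)$\Rightarrow$(c).}
A shortest odd cycle in a graph is induced. So by Lemma~\ref{lem:hole}, every triangle-free induced subgraph of $G$ is bipartite. This applies to $G-S$, where $S$ is the stable set of Lemma~\ref{lem:stable}. Hence $G$ is $3$-colourable and contains no $K_4$. An induced subgraph containing a triangle has clique number and chromatic number $3$, and all other induced subgraphs are bipartite. So $G$ is perfect.

\medskip
The remaining implications are standard and go as in \cite{BB,FG}. We include them for completeness.

\paragraph{(c)$\Rightarrow$(b).}
For a perfect graph, the system consisting of $x\ge0$ and $\sum_{v\in K}x_v\le1$ for all cliques $K$ is totally dual integral (Fulkerson, Lov\'asz, Chv\'atal; see \cite[Section~65.4]{Schrijver}). Under (c), all cliques have at most three vertices and all induced odd cycles are triangles. So this system is \eqref{eq:system} together with the inequalities $x_v\le1$. These are not needed, since dual weight on a clique $\{v\}$ can be moved at no cost to an edge containing $v$.

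\paragraph{(b)$\Rightarrow$(a).}
A totally dual integral system with integral right-hand side defines an integral polyhedron~\cite{EG}. As $G$ has no isolated vertex, the integral solutions of \eqref{eq:system} are exactly the incidence vectors of stable sets.

\paragraph{(a)$\Rightarrow$(d).}
Deleting a vertex preserves $t$-perfection. So does contracting all edges at a vertex whose neighbourhood is stable (Gerards and Shepherd~\cite{GS}; see \cite[Section~68.4]{Schrijver}).

In a loose odd wheel, the neighbours of the hub cut the rim into segments, and the number $k$ of odd segments is odd and at least $3$. A rim vertex not adjacent to the hub has a stable neighbourhood, and contracting its two edges shortens its segment by two. Repeating this produces the odd wheel with rim length $k$. So it suffices to show that odd wheels and $\overline{C_7}$ are not $t$-perfect.

The vector with all entries $1/3$ satisfies \eqref{eq:system} in every graph. In $\overline{C_7}$ it violates the inequality $\sum_v x_v\le2$. In an odd wheel with hub $h$ and rim length $k$ it violates
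\[
\frac{k-1}{2}\,x_h+\sum_{v\ne h}x_v\le\frac{k-1}{2}.
\]
Each inequality holds for all stable sets of the graph concerned, so neither graph is $t$-perfect.

\paragraph{(d)$\Rightarrow$(e).}
Three consecutive vertices divide an induced odd cycle of length $n$ into paths of the odd lengths $1$, $1$ and $n-2$. A vertex adjacent to all three lies outside the cycle, and together with it induces a loose odd wheel. \qed

\end{document}
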